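\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\X}{{\bf X}}
\newcommand{\x}{{\bf x}}
\newcommand{\ba}{{\bf a}}
\newcommand{\bc}{{\bf c}}
\newcommand{\bm}{{\bf m}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Om}{\mathcal{O}_{mon}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\DeclareMathOperator{\ord}{ord}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\numberwithin{equation}{section}

\subjclass[2010]{Primary 11F68, 11M41; Secondary 11R58}
\keywords{Weyl group multiple Dirichlet series, rational function field, Gauss sums}
\title[Decomposing twisted multiple Dirichlet series]{A short proof of the decomposition of twisted Weyl group multiple Dirichlet series over the rational function field}
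\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
H.~Friedlander showed that a twisted Weyl group multiple Dirichlet series over $\F_q(T)$ is a finite linear combination of shifted Chinta--Gunnells averages, weighted by coefficients of the series itself. We give a short proof, valid for every finite root system, degree and twist. It works with formal power series and uses neither Eisenstein series nor analytic continuation. Rationality, the functional equations and the bound on the support of the numerator follow as corollaries.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
A Weyl group multiple Dirichlet series is built from $n$th order Gauss sums over a global field and a root system $\Phi$ of rank $r$. It has $r$ variables, and its functional equations are indexed by the Weyl group. Over $\F_q(T)$ such a series can be evaluated in closed form. Low-rank cases were computed by Fisher and Friedberg \cite{FF} and by Chinta \cite{C}. Friedlander \cite[Theorem 4.4]{F} found the general formula
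\begin{equation}\label{eqn:intro}
Z^\ast(\X;\bm)=\sum_{\xi\in\Theta^+}M_{\theta-\xi}\,\tilde F(\X;\xi)\,\X^{\theta-\xi}.
\end{equation}
Here $Z^\ast$ is the normalized series, the $\tilde F$ are its local factors after a change of variables, and the $M_\lambda$ are coefficients of the unnormalized series. We give a new proof of this formula, which is Theorem~\ref{thm:main} below.

We know of two earlier proofs. The one in \cite{F} starts from the functional equation of Kubota's Dirichlet series, which comes from metaplectic Eisenstein series \cite{H,P}. This is transferred to $Z^\ast$ by the method of Chinta and Gunnells \cite{CG}, which removes the bad primes one at a time. Meromorphic continuation and a growth estimate then give rationality. Finally \eqref{eqn:intro} is deduced from the structure theorems of \cite{Fp}, which extend those of \cite{CFG}.

Popa and Walsh \cite{PW} recently extended \eqref{eqn:intro} to symmetrizable Kac--Moody root systems, and simplified the last step. For an invariant function satisfying suitable analytic hypotheses, they derive explicit relations among the Taylor coefficients and solve them by recursion on the height. To apply this to the global series, they prove its meromorphic continuation and invariance, relying on the rationality of Kubota's series. The functional equation of Kubota's series is also an input to the work of Sawin and Whitehead \cite{SW} on axiomatic multiple Dirichlet series.

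We treat finite root systems, as in \cite{F}. Our proof needs no analytic continuation, no rationality statement in advance, and no known result on Kubota's series. It uses none of the lemmas of \cite{F}, \cite{Fp} or \cite{PW}. Apart from textbook facts on residue symbols, Gauss sums and root systems, we quote only the local theorem of \cite{CG} which makes the definition of the series meaningful.

\subsection{Series construction}
Let $\OO=\F_q[T]$, let $\Om$ be its set of monic elements, and fix a twisting parameter $\bm\in\Om^r$. In the variables $X_j=q^{-s_j}$, the series is
\begin{equation}\label{eqn:Z}
Z(\X;\bm)=\sum_{\bc\in\Om^r}H(\bc;\bm)\,X_1^{\deg c_1}\cdots X_r^{\deg c_r}.
\end{equation}
To each prime one attaches a polynomial, the $p$-part, by averaging over the Weyl group. The number $H(\bc;\bm)$ is a product of coefficients of $p$-parts and of residue symbols.

Our proof rests on one family of polynomials $G_\delta$ in one variable, defined in \eqref{eqn:G}. They depend on parameters which can be specialized at a prime or at infinity. In the direction of any simple root, a $p$-part is a combination of shifted $G_\delta$. At a prime, the coefficients of $G_\delta$ are Gauss sums, so $Z$ is a sum of complete Kubota series and no primes need to be removed. The Euclidean algorithm then expresses each Kubota series through the $G_\delta$ at infinity. Thus the numerators of both sides of \eqref{eqn:intro} are built from the same polynomials in every simple direction, and a look at one extreme term shows that they agree.

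Several ideas are borrowed. Arguing on a term of least height is the idea of \cite{PW}. Lemma~\ref{lem:gap} is a version of the support theorem of \cite{Fp} quoted as \cite[Theorem 2.4]{F}. Writing $Z$ as a sum of Kubota series is the strategy of Brubaker, Bump and Friedberg \cite{BBF} for large $n$. The substitution in Section~\ref{sec:kubota} is one step of the continued fraction algorithm over $\F_q[T]$, and its compatibility with the residue symbol is the fact underlying Kubota's metaplectic forms.

Section~\ref{sec:prelim} gives the definitions and proves two local lemmas. Section~\ref{sec:global} treats the global series one simple root at a time. Section~\ref{sec:support} proves \eqref{eqn:intro}, deduces rationality, and gives an example.

\section{Preliminaries}\label{sec:prelim}

Fix $n\ge1$ and a prime power $q\equiv1\bmod 2n$, and put $K=\F_q(T)$. We expand elements of $K$ in descending powers of $T$, and set $|a/c|=q^{\deg a-\deg c}$. The letters $P,Q$ denote monic irreducible polynomials, and $p=|P|$.

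\subsection{Gauss sums}
Fix an embedding $\epsilon$ of the $n$th roots of unity of $\F_q$ into $\C^\times$, and put $\chi(u)=\epsilon(u^{(q-1)/n})$ for $u\in\F_q^\times$. We regard the $n$th power residue symbol as complex valued through $\epsilon$. For coprime $a,c\in\Om$ we have \cite[Chapter 3]{R}
\begin{equation}\label{eqn:recip}
\leg{a}{c}=\leg{c}{a},\qquad \leg{u}{c}=\chi(u)^{\deg c},\qquad \chi(-1)=1.
\end{equation}
Let $\psi_0$ be the standard additive character of $\F_q$. For $z\in K$, let $\psi(z)$ be the value of $\psi_0$ at the coefficient of $T^{-1}$ in $z$. For $t\in\Z$ and $m,c\in\Om$, put
\[
\tau(\epsilon^t)=\sum_{u\in\F_q^\times}\chi(u)^t\psi_0(u),\qquad
g_t(m,c)=\sum_{a\in(\OO/c)^\times}\leg{a}{c}^t\psi(ma/c),
\]
with $g_t(m,1)=1$. If $n\mid t$, then $\tau(\epsilon^t)=g_t(1,P)=-1$. Otherwise $\tau(\epsilon^t)\tau(\epsilon^{-t})=q$ and $g_t(1,P)g_{-t}(1,P)=p$. For $k\ge1$,
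\begin{equation}\label{eqn:gpower}
g_t(P^l,P^k)=\begin{cases}
p^k-p^{k-1}&\text{if $k\le l$ and $n\mid tk$},\\
p^l\,g_{tk}(1,P)&\text{if $k=l+1$},\\
0&\text{otherwise}.
\end{cases}
\end{equation}
When $c'$ and $a$ are prime to $c$, we have the usual rules $g_t(m,cc')=\leg{c}{c'}^{2t}g_t(m,c)g_t(m,c')$ and $g_t(am,c)=\leg{a}{c}^{-t}g_t(m,c)$. For $m=\prod P^{l_P}$ and $f=\prod P^{k_P}$ they give
\begin{equation}\label{eqn:gmult}
g_t(m,f)=\prod_{\{P,Q\}}\leg{P}{Q}^{t(2k_Pk_Q-k_Pl_Q-l_Pk_Q)}\prod_Pg_t(P^{l_P},P^{k_P}).
\end{equation}
Here and below, $\{P,Q\}$ runs over unordered pairs of distinct primes.

\subsection{Roots and weights}
Let $\Phi$ be an irreducible reduced root system with simple roots $\alpha_1,\dots,\alpha_r$, fundamental weights $\varpi_j$, root lattice $\Lambda$ and weight lattice $L$. Let $W$ be its Weyl group, with simple reflections $\sigma_j$ and longest element $w_0$. Normalize the invariant inner product so that short roots have length one, and put
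\[
\delta_i(\mu)=\frac{2(\mu,\alpha_i)}{\|\alpha_i\|^2},\qquad
n(\alpha)=\frac{n}{\gcd(n,\|\alpha\|^2)},\qquad \rho=\sum_j\varpi_j.
\]
Let $\Lambda'$ be the lattice spanned by the $n(\alpha)\alpha$, $\alpha\in\Phi$. The height of $\lambda=\sum k_j\alpha_j\in\Lambda$ is $d(\lambda)=\sum k_j$, and we write $\X^\lambda=\prod X_j^{k_j}$. We write $\mu\preceq\xi$ if $\xi-\mu$ is a nonnegative integral combination of simple roots. A weight $\mu$ is \emph{dominant} if all $\delta_i(\mu)\ge0$, and \emph{regular dominant} if all $\delta_i(\mu)\ge1$.

We use the following facts \cite[Sections 10, 13, 21]{Hu}. The reflection $\sigma_i$ permutes the positive roots other than $\alpha_i$. If $\mu$ is dominant, then $w\mu\preceq\mu$ for all $w\in W$; if $\mu$ is also regular, equality forces $w=1$. The weights of the irreducible representation of highest weight $\theta$ are those $\mu$ with $w\mu\preceq\theta$ for all $w$.

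\subsection{Chinta--Gunnells construction}
A \emph{system of parameters} is a number $v>0$ together with a function $\gamma:\Z/n\Z\to\C$ such that $\gamma(0)=-1$ and $\gamma(k)\gamma(-k)=v$ for $k\ne0$. Let $\C[L]$ be the group algebra, with basis $e^\mu$ and fraction field $\C(L)$. Put
\[
y_j=e^{-\alpha_j},\qquad Y_\alpha=e^{-n(\alpha)\alpha},\qquad
\Delta=\prod_{\alpha>0}(1-Y_\alpha),\qquad D=\prod_{\alpha>0}(1-vY_\alpha).
\]
Whenever an index $i$ is fixed, we abbreviate
\[
y=y_i,\qquad t=\|\alpha_i\|^2,\qquad \nu=n(\alpha_i).
\]
Define a linear operator $S_i$ on $\C(L)$ by
\begin{equation}\label{eqn:S}
S_i(he^\mu)=\sigma_i(h)\,e^{\sigma_i\mu}\,
\frac{\gamma(t\delta)(1-y^\nu)-(1-v)\,y^{\nu-(\delta)_\nu}}{1-vy^\nu}.
\end{equation}
Here $h\in\C(\Lambda')$, $\delta=\delta_i(\mu)$, and $(\delta)_\nu\in\{0,\dots,\nu-1\}$ is the residue of $\delta$ modulo $\nu$.

\begin{thm}[{\cite[Theorems 3.2 and 3.5]{CG}}]\label{thm:CG}
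The assignment $\sigma_i\mapsto S_i$ extends to an action $w\mapsto S_w$ of $W$ on $\C(L)$. For $\xi$ regular dominant, put
\[
A_\xi=\sum_{w\in W}S_we^\xi,\qquad N_\xi=\frac{D}{\Delta}A_\xi.
\]
Then $N_\xi\in\C[L]$.\qed
\end{thm}

The parameters \emph{at $P$} are $v=1/p$ and $\gamma(k)=g_k(1,P)/p$ for $k\neq0$. When using them we set $y_j=px_j$, where $x_j=p^{-s_j}$. The Chinta--Gunnells average and the $p$-part are then
\[
F(\x;\xi)=e^{-\xi}A_\xi/\Delta,\qquad N(\x;\xi)=e^{-\xi}N_\xi.
\]

\begin{rem*}
To compare with \cite{CG,F}, write $\xi=\sum(l_j+1)\varpi_j$ and $\ell=(l_1,\dots,l_r)$. Formula \eqref{eqn:S} says that $S_i(e^\xi f)=-y^\nu e^\xi(f|_\ell\sigma_i)$. Thus $S_i$ is the conjugate of $|_\ell\sigma_i$ by $e^\xi\Delta$, and $e^{-\xi}A_\xi=\sum_wj(w,\x)(1|_\ell w)$ with $j(w,\x)=\Delta(\x)/\Delta(w\x)$.

In \cite{CG} the number $1/v$ is a positive integer. Such parameters are Zariski dense among all parameters, and both assertions of Theorem~\ref{thm:CG} are closed conditions. Indeed, the first is a family of rational identities. The second says that $\Delta$ divides $DA_\xi$, which by \eqref{eqn:Sw} below is a Laurent polynomial with coefficients polynomial in $v$ and $\gamma$. So the theorem holds as stated.
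\end{rem*}

\subsection{Properties of $p$-parts}
In this subsection the parameters are arbitrary. We expand rational functions as series in $e^\xi\C[[y_1,\dots,y_r]]$. The \emph{weights} of a series are the $\mu$ for which $e^\mu$ has a nonzero coefficient.

\begin{lem}\label{lem:gap}
Let $\xi$ be regular dominant. Every weight of $A_\xi$ is $\preceq\xi$, and $A_\xi-e^\xi$ has no dominant weight.
\end{lem}

\begin{proof}
Let $\Phi_w=\{\beta>0:w^{-1}\beta<0\}$. If $\sigma_iw$ is longer than $w$, then $\Phi_{\sigma_iw}=\{\alpha_i\}\sqcup\sigma_i\Phi_w$. Hence \eqref{eqn:S} and induction on the length give
\begin{equation}\label{eqn:Sw}
S_we^\xi=e^{w\xi}f_w\prod_{\beta\in\Phi_w}(1-vY_\beta)^{-1},
\end{equation}
where $f_w$ is a polynomial in the $e^{-\beta}$ with $\beta\in\Phi_w$. A weight of $S_we^\xi$ therefore has the form $\mu=w\xi-\sum_{\beta\in\Phi_w}k_\beta\beta$ with all $k_\beta\ge0$, and so
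\[
\mu\preceq w\xi\preceq\xi\preceq w^{-1}\mu .
\]
If $\mu$ is dominant, then also $w^{-1}\mu\preceq\mu$. This forces $w\xi=\xi$, so $w=1$.
\end{proof}

In particular, $N(\x;\xi)$ is a polynomial with constant term $1$.

Now fix $i$. The \emph{$i$-strings} of a series are its parts supported on the cosets of $\Z\alpha_i$. Put
\[
R_i=\frac{1-y^\nu}{1-vy^\nu},\qquad
C_i=\prod_{\alpha>0,\ \alpha\ne\alpha_i}\frac{1-vY_\alpha}{1-Y_\alpha}.
\]
Then $D/\Delta=C_i/R_i$ and $\sigma_i(C_i)=C_i$. Define
\[
U_i=\{f\in\C[L]:S_i(R_if)=R_if\}.
\]
By \eqref{eqn:S}, the operator $S_i$ commutes with multiplication by $\sigma_i$-invariant elements of $\C(\Lambda')$. So $U_i$ is a module over $\C[\Lambda']^{\sigma_i}$. It contains every $N_\xi$, because $R_iN_\xi=C_iA_\xi$.

For an integer $\delta\ge1$, let
\begin{equation}\label{eqn:G}
G_\delta(y)=1+(1-v)\sum_{\substack{0<k\le\delta\\ \nu\mid k}}y^k+\gamma(t\delta)\,y^\delta .
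\end{equation}
With the parameters at $P$, formula \eqref{eqn:gpower} says that
\begin{equation}\label{eqn:Ggauss}
G_{l+1}(px)=\sum_{k\ge0}g_t(P^l,P^k)\,x^k\qquad(l\ge0).
\end{equation}

\begin{lem}\label{lem:strings}
\textup{(a)} Let $\mu^+$ and $\mu^-$ be the highest and lowest weights of a nonzero $i$-string of $f\in U_i$. Then $\mu^-=\sigma_i\mu^+$ and $\delta_i(\mu^+)\ge1$.

\textup{(b)} The space $U_i$ is the span of the elements $e^\mu G_{\delta_i(\mu)}(y)$ with $\delta_i(\mu)\ge1$. If all weights of $f\in U_i$ are $\preceq\xi$, then $f$ is a combination of those with $\mu\preceq\xi$.
\end{lem}

\begin{proof}
(a) Write $f=\sum a_\mu e^\mu$. Since $\sigma_i(R_i)=(1-y^\nu)/(v-y^\nu)$, the condition $f\in U_i$ reads
\[
(v-y^\nu)f=\sum_\mu a_\mu e^{\sigma_i\mu}
\Bigl[\gamma(t\delta_i(\mu))(1-y^\nu)-(1-v)y^{\nu-(\delta_i(\mu))_\nu}\Bigr].
\]
This holds for each string separately. The bracket is a polynomial in $y$ with nonzero constant term $\gamma(t\delta_i(\mu))$. Comparing the highest terms on the given string, we get
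\[
v\,a_{\mu^+}e^{\mu^+}=\gamma(t\delta_i(\mu^-))\,a_{\mu^-}e^{\sigma_i\mu^-}.
\]
Hence $\mu^-=\sigma_i\mu^+$, and so $\delta_i(\mu^+)\ge0$. Equality would give $\mu^+=\mu^-$ and $v=\gamma(0)=-1$, which is false.

(b) Let $\delta=\delta_i(\mu)\ge1$. Summing the geometric progression in \eqref{eqn:G} gives
\[
(1-y^\nu)G_\delta(y)=1-vy^\nu+y^\delta\bigl[\gamma(t\delta)(1-y^\nu)-(1-v)y^{\nu-(\delta)_\nu}\bigr].
\]
In other words, $R_ie^\mu G_\delta(y)=e^\mu+S_ie^\mu$. As $S_i^2=1$, we get $e^\mu G_\delta(y)\in U_i$. Conversely, given a nonzero string of $f\in U_i$, part (a) lets us subtract $a_{\mu^+}e^{\mu^+}G_{\delta_i(\mu^+)}(y)$. This kills the string or lowers its highest weight. The process ends, because $\delta_i(\mu^+)$ decreases and stays positive.
\end{proof}

\subsection{Global series coefficients}
Fix $\bm\in\Om^r$. For $\bc\in\Om^r$, put
\[
\eta_P=\sum_j\ord_P(m_j)\varpi_j,\qquad
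\lambda_P(\bc)=\sum_j\ord_P(c_j)\alpha_j,\qquad
\deg\bc=\sum_j(\deg c_j)\alpha_j .
\]
Write the $p$-part at $P$ as $N(\x;\eta_P+\rho)=\sum_{\lambda\succeq0}a_P(\lambda)\x^\lambda$. The coefficients of \eqref{eqn:Z} are
\begin{equation}\label{eqn:H}
H(\bc;\bm)=\kappa(\bc)\prod_Pa_P(\lambda_P(\bc)),
\end{equation}
where, with $\lambda_P=\lambda_P(\bc)$,
\begin{equation}\label{eqn:kappa}
\kappa(\bc)=\prod_{\{P,Q\}}\leg{P}{Q}^{2(\lambda_P,\lambda_Q)-2(\lambda_P,\eta_Q)-2(\eta_P,\lambda_Q)} .
\end{equation}
This is the twisted multiplicativity of \cite{CG}, written out prime by prime using \eqref{eqn:recip}.\footnote{The series in \cite{F} is the one constructed in \cite{CG}. The arXiv version of \cite{F} misprints $j(w,\x)$ and the exponents $2(\alpha_i,\alpha_j)$ in the twisted multiplicativity; we follow \cite{CG} for both.}

\section{Global Functional Equations}\label{sec:global}

The parameters \emph{at infinity} are $v=q$ and $\gamma(k)=\tau(\epsilon^k)$. When using them we set $y_j=qX_j$. They are in force from now on unless we say otherwise. Since $\zeta_\OO(s)=(1-q^{1-s})^{-1}$, the normalized series of \cite{F} is
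\[
Z^\ast(\X;\bm)=Z(\X;\bm)\prod_{\alpha=\sum k_j\alpha_j>0}\zeta_\OO\Bigl(1+n(\alpha)\sum_jk_j(s_j-1)\Bigr)=\frac{Z(\X;\bm)}{\Delta}.
\]
Put
\[
\theta=\sum_j(\deg m_j+1)\varpi_j,\qquad \mathcal N=e^\theta D\,Z^\ast(\X;\bm).
\]
So far $\mathcal N$ is only a formal series. We need its functional equations in the following form.

\begin{thm}\label{thm:global}
For every $i$, each $i$-string of $\mathcal N$ is a Laurent polynomial belonging to $U_i$.
\end{thm}

We first treat rank one and then reduce to it. The index $i$ is fixed throughout this section.

\subsection{Kubota's Dirichlet series}\label{sec:kubota}
Write $X=X_i$, so that $y=qX$. For $m\in\Om$, let
\[
\mathcal D(m)=\sum_{f\in\Om}g_t(m,f)X^{\deg f}.
\]
For $\delta\in\Z$, let $V_\delta$ be the span of the series $R_i\,y^jG_{\delta-2j}(y)$ with $0\le j<\delta/2$. Thus $V_\delta=0$ for $\delta\le0$, and $y^kV_{\delta-2k}\subset V_\delta$ for $k\ge0$.

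\begin{lem}\label{lem:kubota}
We have $\mathcal D(m)\in V_{\deg m+1}$.
\end{lem}

\begin{proof}
For $z=a/c\in K$ in lowest terms with $c$ monic, put $\omega(z)=\leg{a}{c}^tX^{\deg c}$. This depends only on $z$ modulo $\OO$, and $\omega(0)=1$. For any function $\phi:K/\OO\to\C$, define
\[
I(\phi)=\sum_{z\in K/\OO}\omega(z)\phi(z)\in\C[[X]].
\]
Say that $\phi$ has \emph{level} $\delta\in\Z$ if
\[
\phi(z+h)=\psi(T^{\delta-1}h)\,\phi(z)\qquad\text{for all $z,h\in K$ with $|h|\le q^{-\delta}$}.
\]
The function $\phi(z)=\psi(mz)$ has level $\deg m+1$, and for it $I(\phi)=\mathcal D(m)$. So it suffices to show that $I(\phi)\in V_\delta$ whenever $\phi$ has level $\delta$.

We first derive a recursion for $I$. For $u\in\F_q^\times$ and $k\ge1$, let $B_{u,k}$ be the set of $z\in K$ with leading term $-uT^k$. Such a $z$ equals $-uc/a$, with $a,c$ monic and coprime and $\deg c=\deg a+k$. Then $-u^2/z=ua/c$, so \eqref{eqn:recip} gives
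\[
\omega(-u^2/z)=\chi(u)^{tk}X^k\,\omega(z).
\]
The map $z\mapsto-u^2/z$ is a bijection from $B_{u,k}$ onto the set of elements with leading term $uT^{-k}$. As $u$ and $k$ vary, these elements represent each nonzero class of $K/\OO$ exactly once. Therefore
\begin{equation}\label{eqn:euclid}
I(\phi)=\phi(0)+\sum_{k\ge1}\sum_{u\in\F_q^\times}\chi(u)^{tk}X^kI(\phi_{u,k}),
\end{equation}
where
\[
\phi_{u,k}(z)=\sum_{z'\in(z+\OO)\cap B_{u,k}}\phi(-u^2/z')
\]
is a sum of $q^k$ terms. The character $\chi^t$ has order $\nu$. So taking $\phi=1$ gives
\begin{equation}\label{eqn:mass}
I(1)=1+(q-1)I(1)\sum_{k>0,\ \nu\mid k}y^k,\qquad\text{whence}\qquad I(1)=R_i.
\end{equation}

Now let $\phi$ have level $\delta$; we induct on $\delta$. If $\delta\le0$, we may take $h\in\F_qT^{-\delta}\subset\OO$ in the definition of level, and we find $\phi=0$. Let $\delta\ge1$, and split \eqref{eqn:euclid} at $k=\delta$.

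For $k\ge\delta$ the function $\phi_{u,k}$ is constant. Its value is $q^k\phi(0)\psi_0(u)$ if $k=\delta$, and $q^k\phi(0)$ if $k>\delta$. By \eqref{eqn:mass}, these terms and $\phi(0)$ add up to
\[
\phi(0)\Bigl(1+\tau(\epsilon^{t\delta})y^\delta R_i+(q-1)R_i\sum_{k>\delta,\ \nu\mid k}y^k\Bigr)
=\phi(0)\,R_i\,G_\delta(y)\in V_\delta .
\]

For $k<\delta$, let $0<|h|\le q^{2k-\delta}$. Then $|h|<q^k$, so translation by $h$ permutes $B_{u,k}$. For $z'\in B_{u,k}$, the difference
\[
\frac{-u^2}{z'+h}-\frac{-u^2}{z'}=\frac{u^2h}{z'(z'+h)}
\]
has the same leading term as $T^{-2k}h$, and $|T^{-2k}h|\le q^{-\delta}$. Hence
\[
\phi_{u,k}(z+h)=\psi(T^{\delta-2k-1}h)\,\phi_{u,k}(z),
\]
that is, $\phi_{u,k}$ has level $\delta-2k$. By induction, $X^kI(\phi_{u,k})\in y^kV_{\delta-2k}\subset V_\delta$.
\end{proof}

\subsection{Reduction to Kubota's series}
For $\ba\in\Om^r$, put
\[
m(\ba)=m_i\prod_{j=1}^ra_j^{-\delta_i(\alpha_j)}\in K.
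\]
Then
\begin{equation}\label{eqn:ma}
\ord_Pm(\ba)=\delta_i(\eta_P-\lambda_P(\ba)),\qquad \deg m(\ba)+1=\delta_i(\theta-\deg\ba).
\end{equation}

\begin{lem}\label{lem:reduce}
There are complex numbers $b(\ba)$ such that
\[
Z(\X;\bm)=\sum_{\substack{\ba\in\Om^r\\ m(\ba)\in\Om}}b(\ba)\,\X^{\deg\ba}\,\mathcal D(m(\ba)).
\]
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:strings}(b), with the parameters at $P$, to $N_{\eta_P+\rho}$. By \eqref{eqn:Ggauss}, there are numbers $b_P(\lambda)$ such that
\[
\sum_\lambda a_P(\lambda)\x^\lambda=
\sum_{\substack{\lambda\succeq0\\ \delta_i(\eta_P-\lambda)\ge0}}b_P(\lambda)\,\x^\lambda
\sum_{k\ge0}g_t\bigl(P^{\delta_i(\eta_P-\lambda)},P^k\bigr)x_i^k ,
\]
and $b_P(0)=a_P(0)=1$. Substituting in \eqref{eqn:H} and expanding the product gives
\[
H(\bc;\bm)=\sum_{(\ba,f)}\kappa(\bc)\prod_Pb_P(\lambda_P(\ba))\,g_t(P^{l_P},P^{k_P}).
\]
The sum is over $\ba\in\Om^r$ and $f\in\Om$ with $\bc=(a_1,\dots,a_if,\dots,a_r)$ and $m(\ba)\in\Om$. We have written $k_P=\ord_Pf$ and $l_P=\ord_Pm(\ba)$.

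Now $\lambda_P(\bc)=\lambda_P(\ba)+k_P\alpha_i$, and $2(\alpha_i,\eta_P-\lambda_P(\ba))=tl_P$ by \eqref{eqn:ma}. Expanding the exponent in \eqref{eqn:kappa} by bilinearity, we find
\[
\kappa(\bc)=\kappa(\ba)\prod_{\{P,Q\}}\leg{P}{Q}^{t(2k_Pk_Q-k_Pl_Q-l_Pk_Q)} .
\]
These are exactly the residue symbols in \eqref{eqn:gmult}. So, with $b(\ba)=\kappa(\ba)\prod_Pb_P(\lambda_P(\ba))$,
\[
H(\bc;\bm)=\sum_{(\ba,f)}b(\ba)\,g_t(m(\ba),f).
\]
Multiply by $\X^{\deg\bc}$ and sum over $\bc$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
Take a term of the sum in Lemma~\ref{lem:reduce}, and put $\mu=\theta-\deg\ba$. By \eqref{eqn:ma} and Lemma~\ref{lem:kubota}, the series $e^\theta\X^{\deg\ba}\mathcal D(m(\ba))/R_i$ is a combination of the polynomials
\[
e^{\mu-j\alpha_i}G_{\delta_i(\mu-j\alpha_i)}(y),\qquad 0\le j<\delta_i(\mu)/2.
\]
It therefore lies in $U_i$, by Lemma~\ref{lem:strings}(b). Only finitely many $\ba$ contribute to a given $i$-string, since the string fixes $\deg a_j$ for $j\ne i$, and $\deg m(\ba)\ge0$ then bounds $\deg a_i$. Thus each $i$-string of $e^\theta Z/R_i$ lies in $U_i$.

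Finally, $\mathcal N=C_i\cdot e^\theta Z/R_i$. Each $i$-string of the power series $C_i$ is finite, because every positive root other than $\alpha_i$ involves some $\alpha_j$ with $j\neq i$. It is also $\sigma_i$-invariant, because $\sigma_i$ permutes the factors of $C_i$ and preserves each coset of $\Z\alpha_i$. So each $i$-string of $\mathcal N$ is a finite sum of elements of $\C[\Lambda']^{\sigma_i}\,U_i\subset U_i$.
\end{proof}

\section{The Support of $Z^\ast(\X;\bm)$}\label{sec:support}

\subsection{The Variable Change}
In \cite{F}, the function $\tilde F(\X;\xi)$ is obtained from $F(\x;\xi)$ by the substitution
\[
s_j\mapsto2-s_j,\qquad p\mapsto1/q,\qquad g_k(1,P)/p\mapsto\tau(\epsilon^k)\quad(n\nmid k).
\]
This sends $px_j=p^{1-s_j}$ to $qX_j$, and the parameters at $P$ to the parameters at infinity. With the latter, therefore,
\begin{equation}\label{eqn:Ftilde}
\tilde F(\X;\xi)=e^{-\xi}A_\xi/\Delta .
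\end{equation}

\subsection{The Decomposition}

\begin{thm}[{\cite[Theorem 4.4]{F}}]\label{thm:main}
Let $\bm\in\Om^r$ and $\theta=\sum_j(\deg m_j+1)\varpi_j$. Let $\Theta^+$ be the set of regular dominant weights of the irreducible representation of highest weight $\theta$. Then
\[
Z^\ast(\X;\bm)=\sum_{\xi\in\Theta^+}M_{\theta-\xi}\,\tilde F(\X;\xi)\,\X^{\theta-\xi},
\qquad\text{where}\quad M_\lambda=\sum_{\substack{\bc\in\Om^r\\ \deg\bc=\lambda}}H(\bc;\bm).
\]
\end{thm}

\begin{proof}
The finite set $\Theta^+$ consists of all regular dominant $\xi\preceq\theta$. Let $z_\xi=q^{-d(\theta-\xi)}M_{\theta-\xi}$, which is the coefficient of $e^\xi$ in $e^\theta Z$, and put
\[
E=e^\theta Z-\sum_{\xi\in\Theta^+}z_\xi A_\xi .
\]
By Lemma~\ref{lem:gap}, all weights of $E$ are $\preceq\theta$, and none is regular dominant.

Suppose $E\ne0$, and choose a weight $\mu$ of $E$ with $d(\theta-\mu)$ minimal. The power series $D/\Delta$ has constant term $1$. So $\mu$ is also a weight, with the same minimality property, of
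\[
\frac{D}{\Delta}E=\mathcal N-\sum_{\xi\in\Theta^+}z_\xi N_\xi .
\]
In particular, for every $i$ it is the highest weight of an $i$-string of this series. That string lies in $U_i$, by Theorem~\ref{thm:global} and because $N_\xi\in U_i$. Lemma~\ref{lem:strings}(a) gives $\delta_i(\mu)\ge1$ for every $i$. Thus $\mu$ is regular dominant, a contradiction.

Hence $E=0$. Divide by $e^\theta\Delta$, and use \eqref{eqn:Ftilde} and $z_\xi e^{\xi-\theta}=M_{\theta-\xi}\X^{\theta-\xi}$.
\end{proof}

\begin{rem*}
Twists that are not monic reduce to this case. Replacing each $m_j$ by $u_jm_j$, with $u_j\in\F_q^\times$, multiplies $H(\bc;\bm)$ by $\prod_j\chi(u_j)^{-\|\alpha_j\|^2\deg c_j}$. This amounts to replacing $X_j$ by $X_j'=\chi(u_j)^{-\|\alpha_j\|^2}X_j$. The substitution fixes every $Y_\alpha$, because $\|\alpha\|^2$ divides $k_j\|\alpha_j\|^2$ for each root $\alpha=\sum k_j\alpha_j$. So the theorem holds for all nonzero $m_j$, with $\tilde F(\X';\xi)$ in place of $\tilde F(\X;\xi)$. The rescaling cannot be omitted: for $\Phi=A_1$ and $m=u$, the coefficient of $X$ in $Z$ is $\chi(u)^{-1}q\,\tau(\epsilon)$.
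\end{rem*}

\subsection{Rationality of $Z^\ast(\X;\bm)$}
We now recover \cite[Theorem 4.1 and Proposition 4.3]{F}, which there precede the decomposition and are used to prove it.

\begin{cor}
\textup{(a)} The series $D\,Z^\ast(\X;\bm)$ is a polynomial, where
\[
D=\prod_{\alpha>0}\bigl(1-q^{n(\alpha)d(\alpha)+1}\X^{n(\alpha)\alpha}\bigr).
\]
The rational function $e^\theta Z(\X;\bm)$ is fixed by every $S_w$.

\textup{(b)} If $\X^\lambda$ occurs in $D\,Z^\ast(\X;\bm)$, then $\theta-\lambda$ is a weight of the irreducible representation of highest weight $\theta$. In particular, the degree in $X_j$ is at most the coefficient of $\alpha_j$ in
\[
\theta-w_0\theta=2\rho+\sum_k(\deg m_k)(\varpi_k-w_0\varpi_k).
\]

\textup{(c)} We have $Z^\ast(\X;1,\dots,1)=\tilde F(\X;\rho)$.
\end{cor}

\begin{proof}
(a) We have shown that $\mathcal N=\sum z_\xi N_\xi$ and $e^\theta Z=\sum z_\xi A_\xi$.

(b) By Lemma~\ref{lem:strings}(a), the reflection $\sigma_i$ interchanges the two ends of each $i$-string of $\mathcal N$. So the convex hull of the weights of $\mathcal N$ is $W$-stable. It lies in $\theta-\sum_j\R_{\ge0}\alpha_j$. Hence each weight $\mu$ of $\mathcal N$ satisfies $w\mu\preceq\theta$ for all $w$. Taking $w=w_0$ gives $\mu\succeq w_0\theta$.

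(c) Here $\theta=\rho$. If $\xi\in\Theta^+$, then $\xi-\rho$ is both dominant and $\preceq0$, so $(\xi-\rho,\xi-\rho)\le0$. Thus $\Theta^+=\{\rho\}$, and $M_0=1$.
\end{proof}

\subsection{Example}
Let $\Phi=A_1$, $n\ge4$ and $m=T(T-1)$. Then $\theta=3\varpi_1$ and $\Theta^+=\{3\varpi_1,\varpi_1\}$. The proof of Lemma~\ref{lem:strings}(b) shows that $\tilde F(X;\delta\varpi_1)=G_\delta(qX)/(1-q^{n+1}X^n)$. For $a\in\F_q$, the sum $g_1(m,T-a)$ vanishes if $m(a)=0$, and equals $\chi(m(a))^{-1}\tau(\epsilon)$ otherwise. Hence $M_{\alpha_1}=\tau(\epsilon)J$, where $J$ is the Jacobi sum $\sum_{a\ne0,1}\chi(a(1-a))^{-1}$. Theorem~\ref{thm:main} gives
\[
Z^\ast(X;m)=\frac{1+\tau(\epsilon^3)q^3X^3+\tau(\epsilon)J\,X\bigl(1+\tau(\epsilon)qX\bigr)}{1-q^{n+1}X^n}.
\]

\end{document}
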